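\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}

\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\ta{\tilde a}
\def\tg{\tilde g}
\def\tG{\widetilde G}
\def\tz{\widetilde Z}
\def\GeV{\ {\rm GeV}}

\title{Thermal leptogenesis at $T_R\sim 10^8$ GeV in the\\
Asaka-Yanagida axion/axino scenario}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Thermal leptogenesis with hierarchical right-handed neutrinos normally needs
$T_R/r\gtrsim 2\times10^9$~GeV, where $T_R$ is the re-heat temperature and $r$
is the late entropy dilution. The Asaka-Yanagida (AY) scenario tolerates the
resulting gravitinos because they decay to an axion and a light axino, but dark
radiation data now leave it little room at weak scale gravitino masses.
We show that the Peccei-Quinn (PQ) sector of the scenario can lower the
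leptogenesis threshold itself. If PQ breaking gives the Majorana masses, the
plasma displaces the saxion and makes the right-handed neutrinos light without
changing their CP asymmetry. For a geometric spectrum of KSVZ quarks we show
that the one-loop saxion potential has a single minimum at every temperature,
so the displacement relaxes without a phase transition. We then bound the
efficiency factor analytically, starting from zero abundance and including the
back-reaction on the saxion. The observed baryon asymmetry can be reached at
$T_R/r\simeq 6\times10^7\,{\rm GeV}\;r^{-2/3}(m_sf_a/10^{14}\,{\rm GeV}^2)^{1/3}$,
where $m_s$ is the saxion mass and $f_a$ the PQ scale. No mass degeneracy or
see-saw cancellation is used. In our examples $T_R/r$, and with it the gravitino
abundance, is 18 to 85 times below the usual minimum. The examples need six or
seven KSVZ flavors, an eV scale axino and a suppressed saxion decay to axions.
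\end{abstract}

%==========================================================================
\section{Introduction}
\label{sec:intro}
%==========================================================================

The see-saw mechanism~\cite{seesaw} traces the small neutrino masses to heavy
singlets $N_i$, whose decays can also generate the baryon asymmetry~\cite{fy}.
For hierarchical masses $M_i$, the CP asymmetry in $N_1$ decay is bounded in
proportion to $M_1$~\cite{di}. If the plasma has to produce the $N_1$, this leads
to $T_R\gtrsim 2\times10^9$~GeV~\cite{bdp,giudice}. In a supersymmetric theory
such a hot plasma also makes gravitinos, which endanger Big Bang
nucleosynthesis (BBN)~\cite{gravprob}.

Asaka and Yanagida (AY)~\cite{ay} observed that the danger is removed in the
Peccei-Quinn extended MSSM (PQMSSM) when the axino $\ta$ is the lightest
superpartner and the gravitino $\tG$ is next. The gravitino then decays
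invisibly, $\tG\to a\ta$. Baer, Kraml, Lessa and Sekmen (BKLS)~\cite{bkls}
mapped out where this works. Without saxion effects they needed
$f_a/N\gtrsim10^{12}$~GeV, a small axion misalignment angle $\theta_i$ and a
low neutralino abundance. Saxion decay can increase the entropy by a factor $r$
and ease the last two conditions. It dilutes baryons and gravitinos alike,
however, so their leptogenesis criterion was
\be
T_R/r\gtrsim 2\times 10^9\GeV .
\label{eq:old}
\ee
Since the gravitino yield is proportional to $T_R/r$, Eq.~(\ref{eq:old}) sets a
floor on it which dilution cannot lower.

This floor has become the main obstacle. Hasenkamp~\cite{hasenkamp} showed that
the gravitino decay products are dark radiation, with
\be
\Delta N_{\rm eff}^{\tG}\simeq 0.6
\left(\frac{100\GeV}{m_{\tG}}\right)^{5/2}
\left(\frac{m_{\tg}}{1\ {\rm TeV}}\right)^{2}
\frac{T_R/r}{10^{10}\GeV} ,
\label{eq:neff}
\ee
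where we have inserted the dilution factor. Graf and Steffen~\cite{gs} refined
the calculation and treated the case of axion dark matter with an eV scale axino.
Their leptogenesis criterion was $T_R/r\gtrsim10^9$~GeV. The current limit is
$\Delta N_{\rm eff}<0.107$ at 95\% CL~\cite{gh}. For the BKLS reference spectrum
($m_{\tG}=215$~GeV, $m_{\tg}\simeq2.2$~TeV), Eq.~(\ref{eq:neff}) then gives
$T_R/r\lesssim2.5\times10^9$~GeV. Almost nothing remains of the window of
Ref.~\cite{bkls}, which extended to $10^{11}$~GeV.

Much lower temperatures are possible if one changes the type of leptogenesis,
by using nearly degenerate singlets~\cite{resonant}, cancellations in the
see-saw formula~\cite{cancel} or non-thermal production~\cite{nonthermal}.
Here we keep the type assumed by AY and BKLS. For constant masses its threshold
stays above about $2.5\times10^8$~GeV even if a thermal $N_1$ population is
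simply postulated (see Ref.~\cite{covi} for a summary).

Our construction joins two known ideas. The first is that the $M_i$ may have
been different in the early universe. Bi, Gu, Wang and Zhang~\cite{bi} used a
coupling to quintessence to lower $T_R$ in this way. Shuve and Tamarit~\cite{st}
studied varying masses further and noted that a common rescaling leaves the CP
asymmetry unchanged. A related effect occurs in false vacuum
pockets~\cite{annih}. The second idea is that a hot plasma displaces the
saxion~\cite{kkn,mt}. In those papers the displacement typically ends in large
oscillations, whose decay would strongly dilute the baryons or overproduce dark
radiation.

In this paper we show that the thermal displacement can supply the required
change of the $M_i$, by a calculable amount and without such oscillations.
Our new results are
\begin{enumerate}
\item a spectrum of KSVZ quarks for which the saxion has a single minimum at
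all temperatures, even though it couples to very heavy states;
\item an analytic lower bound on the leptogenesis efficiency in this background,
including the force of the $N_1$ gas on the saxion;
\item the replacement of Eq.~(\ref{eq:old}) by
\be
\frac{T_R}{r}\simeq 6.1\times10^7\GeV\;\, r^{-2/3}
\left(\frac{m_sf_a}{10^{14}\GeV^2}\right)^{1/3},
\label{eq:main}
\ee
together with a converse showing that the true threshold of the model is at
most a factor 2.5 lower.
\end{enumerate}
Because of the factor $r^{-2/3}$, dilution now reduces the number of gravitinos
per baryon.

The saxion potential is analysed in Sec.~\ref{sec:saxion} and the baryon
asymmetry in Sec.~\ref{sec:lepto}. Saxion decay and the remaining relics are
treated in Sec.~\ref{sec:relics}. Section~\ref{sec:conclude} collects the
conditions, the limitations and the observable consequences.

%==========================================================================
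\section{Thermal displacement of the saxion in the AY scenario}
\label{sec:saxion}
%==========================================================================

\subsection{PQMSSM parameters}
\label{ssec:model}

We use the two-field PQ sector of Refs.~\cite{kkn,mt}. As in Ref.~\cite{lpy},
PQ breaking also generates the Majorana masses:
\be
W=W_{\rm MSSM}+\lambda X(P\bar P-v_{PQ}^2)
+\frac{P}{P_0}\left(\sum_{k=0}^{N-1}\mu_kQ_k\bar Q_k
+\frac12\sum_{i=1}^3M_iN_iN_i\right)+(f_\nu)_{i\alpha}N_iL_\alpha H_u .
\ee
The fields $P,\bar P,Q_k,N_i,L,e^c$ have PQ charges
$1,-1,-1,-\frac12,\frac12,-\frac12$, and the others are neutral. The $\bar Q_k$
have the quantum numbers of $d^c$, so the KSVZ quarks can decay promptly through
ordinary Yukawa couplings. We take $\lambda\sim1$ and assume that the PQ symmetry
is not restored after inflation. With $P_0,\bar P_0$ the present vacuum values,
$f_a^2=2(P_0^2+\bar P_0^2)$, and the axion couples to gluons with scale $f_a/N$.

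The saxion is the flat direction
\be
P=P_0/\xi,\qquad \bar P=\xi\bar P_0,\qquad \xi\equiv e^\sigma .
\ee
It is lifted by soft masses $m_P^2|P|^2+m_{\bar P}^2|\bar P|^2$. The two terms
are equal at the minimum, where the kinetic term is
$\frac12f_a^2(\partial\sigma)^2$. Hence
\be
V_0=\tfrac14m_s^2f_a^2\cosh2\sigma .
\ee
All the masses $\mu_k$ and $M_i$ are divided by $\xi$ along this direction.

We take a geometric quark spectrum, $\mu_k=4^k\mu_0$, and impose
\be
\mu_0\le4\sqrt{m_sf_a},\qquad
50\mu_0\le M_1\le\tfrac14\mu_{N-1},\qquad
12M_1\le M_{2,3}\le20\mu_{N-1}.
\label{eq:cond}
\ee
Our reference case is $N=6$, for which the quark masses span three orders of
magnitude.

\subsection{Uniqueness of the thermal minimum}
\label{ssec:unique}

Let $z_j$ be the ratio of the mass of species $j$ to the temperature, so that
$z_j\propto1/(\xi T)$. A quark flavor has $d_j=24$ states and a singlet has
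$d_j=4$, counting superpartners. We work at one loop and with Maxwell-Boltzmann
statistics. The potential is then
\be
V=V_0-\frac{T^4}{2\pi^2}\sum_j\eta_jd_j\,z_j^2K_2(z_j),
\ee
where $\eta_j$ is the ratio of the density to its equilibrium value. The quarks
have $\eta_j=1$. For the singlets we need only $0\le\eta_j\le2$. This holds for
$N_{2,3}$, which decay much faster than the universe expands, and it is derived
for $N_1$ in Sec.~\ref{ssec:bound}.

Since $\partial_\sigma z_j=-z_j$ and $(z^2K_2)'=-z^2K_1$, a stationary point obeys
\be
\tfrac14m_s^2f_a^2(\xi^2-\xi^{-2})=T^4F,\qquad
F\equiv\frac{1}{2\pi^2}\sum_j\eta_jd_j\,z_j^3K_1(z_j).
\label{eq:balance}
\ee
Thus $\xi\ge1$, and the plasma makes the heavy states lighter. Differentiating
again and using Eq.~(\ref{eq:balance}), the curvature at any stationary point is
\be
\partial_\sigma^2V=\frac{m_s^2f_a^2}{\xi^2}
+\frac{T^4}{2\pi^2}\sum_j\eta_jd_j\,\psi(z_j),\qquad
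\psi(z)\equiv4z^3K_1(z)-z^4K_0(z).
\label{eq:curv}
\ee
We have held the $\eta_j$ fixed, which allows particles to flow towards regions
where they are lighter. The curvature at fixed particle number is larger.
Positivity of Eq.~(\ref{eq:curv}) therefore also excludes the clumping
instability known from mass-varying neutrinos~\cite{azk}.

The function $\psi$ is positive for $z<4.4$ and has a minimum near $z=6$.
Tabulated Bessel functions give
\begin{gather}
\psi\ge0.17\ \ {\rm on}\ [0.22,0.75],\qquad
\psi\ge1.4\ \ {\rm on}\ [0.75,3],\qquad
\psi\ge0.33\ \ {\rm on}\ [3,4],\qquad \psi\ge-0.46,\nonumber\\
\sum_{k\ge0}\psi(4^kz)\ge-0.03\ \ (z\ge12),\qquad
\sum_{k\ge0}\psi(4^kz)\ge-4.9\times10^{-4}z^4\ \ (z\ge4).
\end{gather}
The negative values are the reason why an isolated heavy species traps the saxion
and later releases it abruptly~\cite{mt}. In the spectrum~(\ref{eq:cond}) they
are always compensated. Let $z_l$ and $z_h$ refer to the lightest and heaviest
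quark. There are three cases.
\begin{itemize}
\item {\it $z_h<0.75$.} Only $N_{2,3}$ can contribute negatively. This needs
$z_j>4.4$, and hence $z_h>0.22$. The sum in Eq.~(\ref{eq:curv}) is then at least
$24(0.17)-8(0.46)>0$, using $\eta_j=1$ for these rapidly decaying states.
\item {\it $z_h\ge0.75$ and $z_l\le3$.} Some quark has $z_j\in[0.75,3]$, and all
lighter ones contribute positively. The next heavier one has $\psi\ge-0.46$, and
the rest have $z_j\ge12$. Including the three singlets, the sum is at least
$24(1.4-0.46-0.03)-24(0.46)>0$.
\item {\it $z_l>3$.} The singlets have $z_j>150$ and are absent. For $z_l\le4$
the sum is at least $24(0.33-0.03)$. For $z_l>4$ we substitute
$T=\mu_0/(\xi z_l)$ and find
$\xi^4\partial_\sigma^2V\ge m_s^2f_a^2-6\times10^{-4}\mu_0^4>0$.
\end{itemize}
The last case is an analytic version of the smooth limit found numerically for
one light flavor in Ref.~\cite{mt}.

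Every stationary point is therefore a strict minimum. Since $V$ grows at large
$|\sigma|$, there is exactly one, and it moves smoothly to the vacuum as the
universe cools. The oscillation frequency about it is of order $m_s$, while the
Hubble rate at $T=10^8$~GeV is only $H\simeq0.025$~GeV. The saxion follows the
minimum adiabatically.

\subsection{The right-handed neutrino mass at high temperature}
\label{ssec:mass}

From now on $z=M_1/(\xi T)$ and $\eta$ refer to $N_1$. We split
\be
F=\Phi(z)+\varphi,\qquad \varphi=\frac{2}{\pi^2}\,\eta\,z^3K_1(z),
\ee
where $\Phi$ contains the quarks and $N_{2,3}$. It is a function of $z$ alone
because all masses scale together.

To evaluate $\Phi$, first extend the quark sum to all integers $k$ and apply
Poisson summation in $\ln z$. The required transform is
\be
\int_0^\infty dz\,z^{2-2i\nu}K_1(z)=2^{1-2i\nu}\,\Gamma(1-i\nu)\Gamma(2-i\nu),
\qquad \nu=\frac{\pi j}{\ln4},\quad j\in\mathbb Z .
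\ee
The $j=0$ term is the constant
\be
\Phi_0=\frac{24}{\pi^2\ln4}=1.754 .
\ee
The terms $\pm j$ oscillate in $\ln z$ with frequency $2\nu$ and relative
amplitude $2\pi\nu\sqrt{1+\nu^2}/\sinh\pi\nu$. This is $0.0571$ for $j=1$ and
$0.0002$ for $j=2$. They contribute at most $0.261$ to $|z\Phi'|/\Phi_0$.

Now restrict to $0.88\le z\le15$. By Eq.~(\ref{eq:cond}), the flavors which we
added have $z_j\le0.075$ or $z_j\ge14$, and $N_{2,3}$ have $z_j\ge10.5$.
Removing the former and including the latter changes $\Phi/\Phi_0$ by less than
$0.01$ and $z\Phi'/\Phi_0$ by less than $0.035$. In this range we thus have
\be
0.93\le\Phi/\Phi_0\le1.07,\qquad |z\Phi'|\le0.3\,\Phi_0 .
\label{eq:band}
\ee
A constant $\Phi$ is a potential $\Phi_0T^4\ln|P|$. It has the form of the
two-loop thermal logarithm~\cite{ad}, but its coefficient is about a hundred times
larger, and we neglect the two-loop term.

For $\xi^4\gg1$, Eq.~(\ref{eq:balance}) becomes
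\be
z^2F=\Phi_0\,y^6,\qquad y\equiv\frac{T_*}{T},\qquad
T_*\equiv\frac{(m_sf_aM_1)^{1/3}}{(4\Phi_0)^{1/6}}=0.723\,(m_sf_aM_1)^{1/3}.
\label{eq:Tstar}
\ee
So $z\simeq(T_*/T)^3$, and $N_1$ turns non-relativistic at $T_*$, far below its
present mass. We write $\xi_*\equiv M_1/T_*$ and require $\xi_*\ge30$. The
neglected term $\xi^{-4}$ is then below $2\times10^{-3}$ for $z\le15$.

%==========================================================================
\section{Baryon asymmetry with a displaced saxion}
\label{sec:lepto}
%==========================================================================

\subsection{Boltzmann equations}
\label{ssec:boltz}

We adopt the standard one-flavor equations with decays and inverse
decays~\cite{bdp}. Radiation domination starts at $T_R$, with no $N_1$ and no
asymmetry present. For $N=6$, between three and five quark flavors are
relativistic during leptogenesis. We use a constant $g_*=330$, which is accurate
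to about 10\%.

Let $n$ be the density of $N_1$ and its superpartner in units of $4T^3/\pi^2$,
and define
\be
E(z)=\tfrac12z^2K_2,\qquad R(z)=\frac{K_1}{K_2},\qquad
h(z)=zRE=\tfrac12z^3K_1 .
\ee
Then $E$ is the equilibrium value of $n$, $\eta=n/E$, $E'=-RE$ and
$\varphi=(4/\pi^2)\,nzR$.

The decay width is $\Gamma_1=\tilde m_1M_1^2/(4\pi v_u^2\xi)$, where
$\tilde m_1=(f_\nu f_\nu^\dagger)_{11}v_u^2/M_1$ is defined with today's mass and
$v_u\simeq174$~GeV. It follows that $\Gamma_1/H=Kyz$, with
\be
K=\xi_*\frac{\tilde m_1}{m_*},\qquad
m_*=\frac{4\pi v_u^2H}{T^2}=9.4\times10^{-4}\ {\rm eV}.
\label{eq:K}
\ee
The equations for $n$ and for the $B-L$ asymmetry $\ell$, in the same units, are
\be
\frac{dn}{dy}=KzR\,(E-n),\qquad
\frac{d\ell}{dy}=-\epsilon_1\frac{dn}{dy}-\frac K2h(z)\,\ell .
\label{eq:boltz}
\ee
They are non-linear, because Eq.~(\ref{eq:Tstar}) makes $z$ depend on $n$.
We drop the range $z>15$, where $E<2\times10^{-5}$.

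The CP asymmetry $\epsilon_1$ depends only on Yukawa couplings and on the ratios
$M_i/M_1$, so it does not depend on $\xi$~\cite{st}. It has its usual
form~\cite{di} in terms of the {\it present} masses,
\be
\epsilon_1=\frac{3M_1m_{\nu_3}}{8\pi v_u^2}\,\delta
=1.97\times10^{-7}\,\delta\,\frac{M_1}{10^9\GeV},\qquad|\delta|\le1 ,
\label{eq:eps}
\ee
for $m_{\nu_3}=0.05$~eV. The value $\delta\simeq1$, which also underlies
Eq.~(\ref{eq:old}), is attainable for $m_{\nu_1}\ll\tilde m_1$.

Define the washout still to come at time $y$ as
\be
u(y)=\frac K2\int_y^\infty h\,dy' ,
\ee
and let $u_R$ be its value at $T_R$. We solve for $\ell$ and integrate by parts,
using $n=0$ at both ends. The efficiency factor is
\be
\kappa\equiv\frac{\ell(\infty)}{\epsilon_1}
=-\int dy\,\frac{dn}{dy}\,e^{-u}=\int_0^{u_R}du\;n\,e^{-u}.
\label{eq:kappa}
\ee
The last integrand is positive, although the formula includes the wrong-sign
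asymmetry made while $N_1$ is being produced. A lower bound on $n$ as a function
of $u$ is therefore enough.

\subsection{Lower bound on the efficiency factor}
\label{ssec:bound}

We set $T_R=T_*$, so that the evolution begins at $y=1$, and take $16\le K\le40$.

\paragraph{Step 1: the back-reaction stays small.}
The function $h$ has a single maximum, $h(2.39)=0.58$. As long as $\eta\le3/2$
and $z\ge0.88$, we have $\varphi\le0.21\Phi_0$ and $0.93\le F/\Phi_0\le1.28$.
Equation~(\ref{eq:Tstar}) then gives
\be
0.88\,y^3<z<1.04\,y^3,\qquad y\le1.042\,z^{1/3}.
\label{eq:zrange}
\ee
In particular $z$ cannot fall to $0.88$ while $\eta\le3/2$. It remains to show
that $\eta$ cannot exceed $3/2$.

Let $p=d\ln z/d\ln y$ and $q=d\ln(zR)/d\ln z=2+zR-zK_0/K_1$. Since $R$ increases
and $K_1^2\le K_0K_2$, we have $1\le q\le2$. Equation~(\ref{eq:boltz}) gives
$d\ln n/d\ln y=-KyzR\,(1-1/\eta)$. Differentiating Eq.~(\ref{eq:Tstar}), we obtain
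\be
p=\frac1A\left[6+\frac{\varphi}{F}\,KyzR\left(1-\frac1\eta\right)\right],\qquad
A=2+\frac{z\Phi'+q\varphi}{F}.
\label{eq:p}
\ee
By Eq.~(\ref{eq:band}),
\be
1.6<A\le2+\frac{0.3+2(0.21)}{0.93+0.21}<2.64 .
\ee
Using $d\ln E/d\ln y=-zRp$, we also find
\be
\frac{d\ln\eta}{d\ln y}=\frac{zR}{A}\left[6-Ky\left(1-\frac1\eta\right)S\right],
\qquad
S=A-\frac{\varphi}{F}zR=\frac{2\Phi+z\Phi'+(2/\pi^2)\,\eta\,\psi(z)}{F}.
\label{eq:eta}
\ee
At $\eta=3/2$ we have $S\ge(1.86-0.30-0.08)/1.28>1.15$. The bracket is then
smaller than $6-16(1.15)/3<0$. Since $\eta$ starts at zero, it never reaches
$3/2$, and Eq.~(\ref{eq:zrange}) holds throughout.

At $\eta=1$ the bracket is positive, so $\eta$ crosses unity only once.
The abundance $n$ rises before this crossing and exceeds $E$ after it.

\paragraph{Step 2: little washout remains after the crossing.}
For $\eta\ge1$, Eq.~(\ref{eq:p}) gives $p\ge6/2.64>2.27$. We may then use $E$ as
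the integration variable, with $h\,dy=-(y/p)\,dE$. Concavity gives
$z^{1/3}\le2+\frac1{12}\max(z-8,0)$, and
$\int_8^\infty E\,dz\le E(8)/R(8)<0.0072$. Therefore
\be
u\le\frac K2\,\frac{1.042}{2.27}\int_0^Ez^{1/3}\,dE'
\le0.46\,K\,(E+3\times10^{-4}).
\ee
Because $n\ge E$ after the crossing, it follows that
\be
n\ge\frac{u}{0.46\,K}-3\times10^{-4}.
\label{eq:nbound}
\ee

\paragraph{Step 3: $N_1$ is produced early.}
Let $w=u_R-u$ be the washout which has already elapsed. Then
$dn/dw=2(1-n/E)$. For $1\le y\le1.24$, Eq.~(\ref{eq:zrange}) gives
$0.88<z<2$, where $E>1/2$ and $h>1/4$. This interval covers
$w\ge8(0.25)(0.24)>1/4$, and in it $dn/dw\ge2-4n$. Hence
$n\ge\frac12(1-e^{-1})=0.316$ at $w=1/4$. The same bound holds from then until
the crossing.

\paragraph{Step 4: the total washout is large.}
We divide the evolution into three intervals and use Eq.~(\ref{eq:zrange}).
For $y^3\le2.28$ we have $h(z)\ge h(0.88y^3)$. For $2.28\le y^3\le2.72$ we have
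$h\ge0.55$. For $y^3\ge2.72$ we have $h(z)\ge h(1.04y^3)$. For any constant $c$,
$h(cy^3)\,dy=-(y/3)\,dE(cy^3)$. With $E(0.88)=0.848$, $E(2.006)=0.506$ and
$E(2.83)=0.309$, this gives
\be
\int_1^\infty h\,dy\ge\frac{0.848-0.506}{3}+0.55\,(1.396-1.316)
+\frac{1.396\times0.309}{3}>0.30 .
\ee
Thus $u_R\ge0.15K$.

\medskip
Now set $u_1=0.15K-0.25$ and consider any time with $u\le u_1$. By Step~4 it has
$w\ge1/4$. If it lies after the crossing, Eq.~(\ref{eq:nbound}) holds by Step~2.
If it lies before, Eq.~(\ref{eq:nbound}) holds by Step~3, since
$u_1/(0.46K)<0.316$ for $K\le40$. Inserting Eq.~(\ref{eq:nbound}) in
Eq.~(\ref{eq:kappa}), we conclude that
\be
\kappa\ge\frac{1-(1+u_1)e^{-u_1}}{0.46\,K}-3\times10^{-4}.
\label{eq:kbound}
\ee
The right side exceeds $0.085$ at $K=16$, $0.08$ for $16\le K\le20$, and $0.05$
for all $16\le K\le40$.

\subsection{The required re-heat temperature}
\label{ssec:TR}

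The light neutrino mass operator is enhanced by $\xi$, so $\Delta L=2$
scattering must be checked. In the Standard Model its rate is
$\Gamma/H\simeq0.186\,(T/10^{10}\,{\rm GeV})\sum_i(m_{\nu_i}/{\rm eV})^2$~\cite{bdp}.
With supersymmetry any two of the four external legs can be the fermions, which
gives a factor 6. The number of lepton states doubles, and $H$ is larger by
$1.76$. We therefore estimate
$\Gamma/H\simeq\xi^2T/(1.2\times10^{13}\,{\rm GeV})$.
Since $\xi^2T\le1.28\,M_1\xi_*/y^5$, the additional washout is
\be
u_2\lesssim\frac{M_1\xi_*}{5\times10^{13}\GeV}.
\ee
It does not affect $n$. By the last form of Eq.~(\ref{eq:kappa}), it lowers our
bound on $\kappa$ by at most a factor $e^{-u_2}$.

After sphaleron conversion and dilution, the baryon-to-entropy ratio is
\be
Y_B=\frac{8}{23}\,\frac{90}{\pi^4g_*}\,\frac{\epsilon_1\kappa}{r}
=9.2\times10^{-11}\,\delta\left(\frac{\kappa}{0.08}\right)
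\left(\frac{330}{g_*}\right)\left(\frac{M_1/r}{6\times10^9\GeV}\right).
\label{eq:YB}
\ee
For $K=16$ and $u_2\le0.1$ we have $\kappa>0.076$. The observed
$Y_B=8.7\times10^{-11}$ is then reached, with some $\delta\le1$, for
\be
M_1=6\times10^9\,r\GeV,\qquad T_R=T_* .
\ee
Substituting this $M_1$ in Eq.~(\ref{eq:Tstar}) gives our main result,
Eq.~(\ref{eq:main}). It can also be written as
$T_R/r=6\times10^9\,{\rm GeV}/\xi_*$. Dilution still requires $M_1\propto r$, but
$T_R$ now grows only as $M_1^{1/3}$.

The result applies when $\xi_*\ge30$, $M_1\xi_*\lesssim5\times10^{12}$~GeV and
Eq.~(\ref{eq:cond}) can be met. For $N=6$ a suitable $\mu_0$ exists if
$M_1\le1024\sqrt{m_sf_a}$, that is if $\xi_*\le140$. A seventh flavor extends
this to $\xi_*\le350$ and raises $g_*$ to about 355. For $P_0\simeq\bar P_0$,
the couplings $M_{2,3}/P_0$ can be kept below unity if $f_a\ge24M_1$.

There is also a converse, valid for any $K$. Equations~(\ref{eq:eps}) and
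(\ref{eq:YB}) require $M_1\kappa\ge4.5\times10^8\,r$~GeV. Let
$y_R=T_*/T_R\ge1$. By Eq.~(\ref{eq:kappa}), $\kappa$ is at most the largest value
of $n$. This is attained at $\eta=1$, where $F\le1.205\,\Phi_0$ and so
$z\ge0.91y_R^3$. Since $zE(z)\le1.02$, we get $\kappa\le1.13/y_R^3$. The same
inequality is trivial for $y_R<1$, because $\kappa\le1$. Finally,
Eq.~(\ref{eq:Tstar}) gives $M_1/y_R^3=2.65\,T_R^3/(m_sf_a)$, and hence
\be
\frac{T_R}{r}\ge2.45\times10^7\GeV\;\,r^{-2/3}
\left(\frac{m_sf_a}{10^{14}\GeV^2}\right)^{1/3}.
\ee
The scaling of Eq.~(\ref{eq:main}) is thus the true one for this model, and its
coefficient is within a factor 2.5 of the optimum.

%==========================================================================
\section{Entropy from saxion decay and the remaining relics}
\label{sec:relics}
%==========================================================================

\subsection{Saxion production and decay}
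\label{ssec:sdecay}

We consider two examples, both with $f_a/N=10^{11}$~GeV and with the BKLS values
$m_{\tz_1}=430$~GeV, $m_{\tG}=215$~GeV and $m_{\tg}\simeq2.2$~TeV:
\begin{itemize}
\item[A:] $N=6$, $m_s=1$~TeV, $\mu_0=9\times10^7$~GeV;
\item[B:] $N=7$, $m_s=100$~GeV, $\mu_0=3\times10^7$~GeV.
\end{itemize}
KSVZ quarks in the plasma modify the production of the axion
multiplet~\cite{bci}. We do not compute these rates. Instead we use the
equilibrium yields $Y_s=1.2\times10^{-3}$ and
$Y_{\ta}=1.8\times10^{-3}$~\cite{gs} as upper limits.

As in Ref.~\cite{bkls}, we assume that the saxion decays mainly to gluons, with
$\Gamma_s=\alpha_s^2m_s^3/[32\pi^3(f_a/N)^2]$. The decay temperature and the
dilution are~\cite{turner}
\be
T_s\simeq0.78\,g_*^{-1/4}\sqrt{\Gamma_sM_{Pl}},\qquad
r\simeq\left[1+\left(\frac{1.83\,g_*^{1/4}m_sY_s}
{\sqrt{\Gamma_sM_{Pl}}}\right)^{4/3}\right]^{3/4},
\ee
where $M_{Pl}=1.22\times10^{19}$~GeV and $g_*$ is evaluated at $T_s$. For A we find
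$T_s\simeq0.8$~GeV and $r\lesssim2.6$. For B we find $T_s\simeq50$~MeV and
$r\lesssim3.8$. Both decays end before BBN.

If the Hubble rate after inflation exceeds $m_s$, a saxion condensate can form at
$H\sim m_s$, long before leptogenesis. Its size depends on the inflation model,
and we only estimate it. In example A, with matter-like re-heating, the plasma
then has $T\simeq1.4\times10^9$~GeV. For $M_{2,3}\simeq2.5\times10^{11}$~GeV,
Eq.~(\ref{eq:balance}) with $z^3K_1\le z^2$ gives $\xi\lesssim10^3$. Taking the
whole displacement as the amplitude, $s_i\sim4\times10^{14}$~GeV, the formula
used in Ref.~\cite{bkls} gives
\be
m_sY_s\simeq2.1\times10^{-9}\GeV\left(\frac{T_R}{10^5\GeV}\right)
\left(\frac{s_i}{10^{12}\GeV}\right)^2\sim0.5\GeV .
\ee
This would raise $r$ to about 3.5. At $T_*$ the condensate energy is below
$10^{-6}\,\Phi_0T_*^4$, so Sec.~\ref{sec:lepto} is unaffected. For B we assume that
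no significant condensate forms, as for low scale inflation with adiabatic heating.

Table~\ref{tab:points} shows the results. For A we cover the range of $r$ just
found. For B we take the equilibrium saxion yield, and use
$M_1=7\times10^9\,r$~GeV to allow for $g_*\simeq355$ and $u_2\simeq0.17$.
Equations~(\ref{eq:kbound}) and (\ref{eq:YB}) then give
$Y_B\ge8.9\times10^{-11}\,\delta$. Every row satisfies Eq.~(\ref{eq:cond}) with
$M_{2,3}<P_0$.

\begin{table}[t]
\centering
\begin{tabular}{ccccccccc}
\hline
 & $r$ & $M_1$ [GeV] & $\xi_*$ & $\tilde m_1$ [meV] & $T_R$ [GeV] &
$T_R/r$ [GeV] & $\Delta N_{\rm eff}^{\tG}$ & $\theta_i$\\
\hline
A & 1   & $6.0\times10^{9}$  & 54  & 0.28 & $1.1\times10^8$ & $1.1\times10^8$ & 0.005 & 2.1\\
A & 2.6 & $1.6\times10^{10}$ & 102 & 0.15 & $1.5\times10^8$ & $5.9\times10^7$ & 0.003 & 2.7\\
A & 3.5 & $2.1\times10^{10}$ & 125 & 0.12 & $1.7\times10^8$ & $4.8\times10^7$ & 0.002 & 2.9\\
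B & 3.8 & $2.7\times10^{10}$ & 300 & 0.05 & $8.9\times10^7$ & $2.3\times10^7$ & 0.001 & 2.9\\
\hline
\end{tabular}
\caption{Points which can give the observed baryon asymmetry, for $K=16$,
evaluated from the formulae in the text. For the same sparticle masses,
Eq.~(\ref{eq:old}) implies $\Delta N_{\rm eff}^{\tG}\gtrsim0.09$.}
\label{tab:points}
\end{table}

\subsection{Constraints from dark radiation, BBN and dark matter}
\label{ssec:constraints}

\begin{itemize}
\item {\it Gravitinos.} The KSVZ quarks enhance the QCD production rate by about
$1.5$, while the larger $g_*$ reduces the yield by $(229/330)^{3/2}\simeq0.6$.
These effects roughly cancel, so Eq.~(\ref{eq:neff}) remains a good estimate.
The values in Table~\ref{tab:points} are at least twenty times below the limit.

\item {\it Other dark radiation.} Thermal axions and axinos give
$\Delta N_{\rm eff}\le\frac{11}{7}(10.75/232.5)^{4/3}=0.026$. The saxion also has
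the width $\Gamma_{aa}=x^2m_s^3/(32\pi f_a^2)$, where
$x=(m_{\bar P}^2-m_P^2)/(m_{\bar P}^2+m_P^2)$~\cite{gs,mt}. Even if saxions
dominate the universe, this adds only
$\frac{43}{7}(10.75/g_*)^{1/3}\Gamma_{aa}/\Gamma_s\lesssim120\,x^2$.
For $|x|\le0.02$ the total from all sources is $\Delta N_{\rm eff}<0.08$.
A small $x$ is also implicit in the saxion analysis of Ref.~\cite{bkls}.

\item {\it Neutralinos.} A bino has
$\Gamma\simeq\alpha_{\rm em}^2m_{\tz_1}^3/[128\pi^3(f_a/N)^2]$~\cite{hasenkamp},
so its lifetime is about $5\times10^{-3}$~s. BBN allows lifetimes up to about
$0.1$~s even for $\Omega_{\tz_1}h^2\sim10^3$~\cite{bkls}. The whole range of
neutralino abundances scanned by BKLS is therefore allowed.

\item {\it Axinos.} Their abundance is
$\Omega_{\ta}h^2\le0.5\,(m_{\ta}/{\rm keV})/r$. The hot dark matter fraction is
below 1\% if $m_{\ta}\lesssim2r$~eV. This is the eV scale regime of
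Ref.~\cite{gs}.

\item {\it Axions.} We use the misalignment formula adopted in Ref.~\cite{bkls},
with dilution for $T_s<1$~GeV:
\be
\Omega_ah^2\simeq\frac{0.23\,\theta_i^2}{r}
\left[\ln\frac{e}{1-\theta_i^2/\pi^2}\right]^{7/6}
\left(\frac{f_a/N}{10^{12}\GeV}\right)^{7/6}.
\ee
Axions make up the dark matter, $\Omega_ah^2=0.12$, for the angles in
Table~\ref{tab:points}.
\end{itemize}

%==========================================================================
\section{Conclusions}
\label{sec:conclude}
%==========================================================================

Earlier studies of the AY scenario took $T_R/r\gtrsim(1-2)\times10^9$~GeV as a
fixed requirement of thermal leptogenesis. We have shown that the PQ sector can
lower it. The saxion follows a unique thermal minimum, and $N_1$ can be produced at
$T_*\simeq0.7\,(m_sf_aM_1)^{1/3}$ with the CP asymmetry which belongs to its present
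mass. The threshold becomes Eq.~(\ref{eq:main}), and our examples have $T_R/r$
between $2.3\times10^7$ and $1.1\times10^8$~GeV. The conditions are that
{\it (i)}~one PQ field gives mass to both the right-handed neutrinos and the KSVZ
quarks, {\it (ii)}~the masses obey Eq.~(\ref{eq:cond}), and
{\it (iii)}~$\tilde m_1$ is of order $10^{-4}$~eV.

The examples also need neither a small $\theta_i$ nor a low neutralino abundance.
This follows from the lower $f_a/N$ and the very light axino, as in
Ref.~\cite{gs}. The new element is the reduction of $T_R/r$.

Our inequalities are derived for the one-loop potential and the one-flavor
Boltzmann equations stated above. Lepton flavor, spectator processes, $\Delta L=1$
scattering, thermal masses and a gradual end of re-heating will change $\kappa$
by a factor of order one, and we have not computed them. Since
$T_R\propto\kappa^{-1/3}\Phi_0^{-1/6}$, a factor of two in $\kappa$ moves the
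threshold by 26\%. The quark spectrum is an input. It leaves QCD perturbative up
to the unification scale, but triplets alone do not preserve gauge coupling
unification. Like Refs.~\cite{bkls,gs}, we assume an axino much lighter than the
gravitino, which is not generic in supergravity~\cite{ceh}. This assumption and
the small value of $x$ enter only Sec.~\ref{sec:relics}.

If the AY scenario is realized in this way, we expect the following.
\begin{enumerate}
\item The lightest neutrino is nearly massless, since $m_{\nu_1}\le\tilde m_1$.
The sum of the neutrino masses is then at the minimum allowed by oscillation data.
\item Gravitino decay gives little dark radiation unless the gluino is very heavy.
For $m_{\tG}=215$~GeV, Eqs.~(\ref{eq:old}) and (\ref{eq:neff}) require
$m_{\tg}\lesssim2.5$~TeV. With $T_R/r=6\times10^7$~GeV and negligible $x$, this
becomes $m_{\tg}\lesssim12$~TeV.
\item The dark matter consists of axions, with $m_a\simeq60\ \mu$eV in our examples,
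and WIMP searches find no signal.
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{seesaw} P.~Minkowski, Phys.\ Lett.\ B {\bf 67} (1977) 421;
T.~Yanagida, KEK Report No.~79-18 (1979);
M.~Gell-Mann, P.~Ramond and R.~Slansky, in {\it Supergravity}
(North-Holland, 1979).

\bibitem{fy} M.~Fukugita and T.~Yanagida, Phys.\ Lett.\ B {\bf 174} (1986) 45.

\bibitem{di} S.~Davidson and A.~Ibarra, Phys.\ Lett.\ B {\bf 535} (2002) 25.

\bibitem{bdp} W.~Buchm\"uller, P.~Di Bari and M.~Pl\"umacher,
Annals Phys.\ {\bf 315} (2005) 305.

\bibitem{giudice} G.~F.~Giudice, A.~Notari, M.~Raidal, A.~Riotto and A.~Strumia,
Nucl.\ Phys.\ B {\bf 685} (2004) 89.

\bibitem{gravprob} S.~Weinberg, Phys.\ Rev.\ Lett.\ {\bf 48} (1982) 1303;
M.~Khlopov and A.~Linde, Phys.\ Lett.\ B {\bf 138} (1984) 265.

\bibitem{ay} T.~Asaka and T.~Yanagida, Phys.\ Lett.\ B {\bf 494} (2000) 297.

\bibitem{bkls} H.~Baer, S.~Kraml, A.~Lessa and S.~Sekmen,
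{\it Thermal leptogenesis and the gravitino problem in the Asaka-Yanagida
axion/axino dark matter scenario}, JCAP {\bf 04} (2011) 039.

\bibitem{hasenkamp} J.~Hasenkamp, arXiv:1107.4319.

\bibitem{gs} P.~Graf and F.~D.~Steffen, arXiv:1302.2143.

\bibitem{gh} S.~Goldstein and J.~C.~Hill, arXiv:2603.13226.

\bibitem{resonant} A.~Pilaftsis and T.~E.~J.~Underwood,
Nucl.\ Phys.\ B {\bf 692} (2004) 303; A.~Spalding, arXiv:2602.04772.

\bibitem{cancel} J.~Racker, M.~Pe\~na and N.~Rius, arXiv:1205.1948;
K.~Moffat, S.~Pascoli, S.~T.~Petcov, H.~Schulz and J.~Turner, arXiv:1804.05066.

\bibitem{nonthermal} T.~Asaka, K.~Hamaguchi, M.~Kawasaki and T.~Yanagida,
Phys.\ Lett.\ B {\bf 464} (1999) 12.

\bibitem{covi} L.~Covi, M.~Olechowski, S.~Pokorski, K.~Turzy\'nski and
J.~D.~Wells, arXiv:1009.3801.

\bibitem{bi} X.-J.~Bi, P.-H.~Gu, X.~Wang and X.~Zhang,
Phys.\ Rev.\ D {\bf 69} (2004) 113007.

\bibitem{st} B.~Shuve and C.~Tamarit, arXiv:1704.01979.

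\bibitem{annih} A.~Rajaraman, A.~Stewart and T.~M.~P.~Tait, arXiv:2605.00095.

\bibitem{kkn} M.~Kawasaki, N.~Kitajima and K.~Nakayama, arXiv:1104.1262.

\bibitem{mt} T.~Moroi and M.~Takimoto, arXiv:1207.4858.

\bibitem{lpy} P.~Langacker, R.~D.~Peccei and T.~Yanagida,
Mod.\ Phys.\ Lett.\ A {\bf 1} (1986) 541.

\bibitem{azk} N.~Afshordi, M.~Zaldarriaga and K.~Kohri,
Phys.\ Rev.\ D {\bf 72} (2005) 065024.

\bibitem{ad} A.~Anisimov and M.~Dine, Nucl.\ Phys.\ B {\bf 619} (2001) 729.

\bibitem{bci} K.~J.~Bae, K.~Choi and S.~H.~Im, arXiv:1106.2452.

\bibitem{turner} R.~J.~Scherrer and M.~S.~Turner,
Phys.\ Rev.\ D {\bf 31} (1985) 681;
E.~W.~Kolb and M.~S.~Turner, {\it The Early Universe} (Addison-Wesley, 1990).

\bibitem{ceh} C.~Cheung, G.~Elor and L.~J.~Hall, arXiv:1104.0692.

\end{thebibliography}
\end{document}
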